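\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\THP}{T_{\rm HP}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Hawking--Page phase transitions in a cavity\\ without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hawking--Page phase transitions of neutral and charged black holes are studied in a convex cavity of arbitrary shape. No symmetry is assumed, and any number of horizons is allowed. The Brown--York energy is shown to obey the sharp inequality $E-\Phi Q\geq r_B[1-\sqrt{1-(1-\Phi^2)r_+/r_B}]$, where $\Phi$ is the electric potential, $r_B$ is the mean radius of the wall, and $4\pi r_+^2$ is the total horizon area. It follows that the transition temperature $\THP$, defined by the infimum of the reduced action, is lowest for the round cavity and strictly higher for every other shape. For the round cavity, the global phase diagram is obtained exactly. The known coexistence line for $\Phi<1/7$ is not undercut by any non-spherical configuration. It continues for $1/7\leq\Phi<1$ as $\THP=4\sqrt{(1-\Phi)p/3\pi}$, where $p$ is the pressure and the high-temperature phase is an extremal limiting state that fills the cavity. The inequality and the sharp bound on $\THP$ are extended to spacetime dimensions $4\leq d\leq 8$.
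\end{abstract}

\section{Introduction}\label{sec:intro}

A black hole has an entropy and a temperature \cite{Bek,Haw}, but the Schwarzschild black hole cannot be in stable equilibrium with an infinite heat bath. Equilibrium becomes possible when the system is confined, either by the anti-de Sitter (AdS) space \cite{HP} or by the wall of a cavity \cite{York,WY,Braden}. In both settings, the thermal gas gives way to a large black hole above a certain temperature $\THP$. This is the Hawking--Page (HP) phase transition.

Each kind of confinement has an extended phase space. In the AdS space, the cosmological constant provides a pressure $p$ \cite{KM}. For a spherical cavity of radius $r_B$, Wang, Wu, Yang, and Yao \cite{Wang} took $V=4\pi r_B^3/3$ as the volume and $p$ as its conjugate. In this framework, Zhao, Liu, and Li \cite{ZLL} found the coexistence line at fixed electric potential $\Phi$,
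\begin{align}
\THP=(1-\Phi^2)^2\,\frac{343}{288}\sqrt{\frac{7p}{2\pi}},\qquad \Phi<\frac17. \label{ZLL}
\end{align}
They also found that the large charged black hole branch has a terminal point, and concluded that there is no HP phase transition for $\Phi>1/7$. Su and Li \cite{SuLi} generalized these results to $d$ dimensions. Fernandes and Lemos \cite{FL} analyzed the $d$-dimensional reduced action at fixed $r_B$, including its extremal critical point at the wall.

These works assume that both the wall and the interior are spherically symmetric. A phase transition, however, concerns the global minimum of the free energy. A distorted black hole, several black holes, or a black hole with hair might take over at a temperature below Eq.~(\ref{ZLL}), and another shape of the wall might lower the temperature further. As such configurations are not known explicitly, one needs a lower bound on the energy at given entropy, that is, a quasi-local Penrose inequality. It must be sharp for black holes that nearly fill the cavity, since $r_+/r_B\geq48/49$ on the line (\ref{ZLL}).

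Several inequalities of this type are known. The method of Shi and Tam \cite{ST} gives $E>r_+/2$ for the Brown--York energy of a convex wall (Theorem 1.3$'$ of Ref.~\cite{LM}), which loses almost a factor of two in this regime. Miao \cite{Miao09} proved the sharp neutral inequality for a round wall. Lu and Miao \cite{LM} and Chen and McCormick \cite{CM} obtained sharp inequalities for walls that embed suitably in a Schwarzschild or Reissner--Nordstr\"om (RN) slice. These involve a lapse-weighted energy relative to that slice, which for a non-round wall is not the energy of the ensemble. Other charged bounds are given in Ref.~\cite{AKY}. For the ADM mass, the charged inequality with several horizons is due to Khuri, Weinstein, and Yamada \cite{KWY}, and a recent preprint \cite{OAI} announces a reduction of its higher-dimensional spacetime version to the neutral one.

The aim of this work is to prove the inequality that the cavity ensemble requires, for every convex wall and with charge, and to deduce its consequences. In the ensemble defined in Sect.~\ref{sec:cavity}, our main result is
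\begin{align}
\THP\geq T_*(p,\Phi)=
\begin{cases}
(1-\Phi^2)^2\,\dfrac{343}{288}\sqrt{\dfrac{7p}{2\pi}}, & 0\leq\Phi\leq\dfrac17,\\[3mm]
4\sqrt{\dfrac{(1-\Phi)p}{3\pi}}, & \dfrac17\leq\Phi<1,
\end{cases} \label{main}
\end{align}
\emph{with equality if and only if the wall is round}. The proof rests on two steps: a monotone quantity that is quadratic in the Brown--York energy, and a deformation that removes the electric field while keeping the metric of the wall fixed.

In Sect.~\ref{sec:cavity}, we define the ensemble and state the published results that we use. In Sect.~\ref{sec:HP}, we treat the neutral and charged cases, followed by the phase diagram, the shape dependence, and higher dimensions. Section~\ref{sec:con} contains the conclusions. Our units are $c=G_{\rm N}=\hbar=k_{\rm B}=1$.

\section{Black hole thermodynamics in a convex cavity}\label{sec:cavity}

Here, we express the thermodynamic quantities and the criterion of the HP phase transition in a form that needs no symmetry.

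\subsection{Extended phase space in a convex cavity}

The wall $\Sigma$ is a two-sphere with a smooth metric of positive Gaussian curvature. It embeds isometrically in $\mathbb R^3$ as a strictly convex surface \cite{Nir}, uniquely up to rigid motions. Let $H_0$ be the mean curvature (the sum of the principal curvatures) of this embedding. We define the mean radius and the effective volume by
\begin{align}
r_B=\frac1{8\pi}\oint_\Sigma H_0\,\dd A,\qquad V=\frac{4\pi}3r_B^3. \label{rB}
\end{align}
For a round wall, these are the quantities of Refs.~\cite{Wang,ZLL}. The \emph{shape} of the wall is its metric up to a constant factor. In the extended phase space, the shape is fixed and $r_B$ varies.

We take $0\leq\Phi<1$ unless stated otherwise. A \emph{configuration} is a smooth, compact, connected, oriented Riemannian three-manifold $(\Omega,g)$ with an electric field $\cE$. Its boundary consists of the wall $\Sigma$ and a horizon $\Gamma$, which may be empty or disconnected. We impose three conditions.
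\begin{enumerate}
\item[(i)] The mean curvature $H$ of $\Sigma$ in $\Omega$, for the outward normal $\nu$, is positive.
\item[(ii)] $\Gamma$ is minimal, and no surface enclosing $\Gamma$ has smaller area.
\item[(iii)] The scalar curvature satisfies $R\geq2|\cE|^2+4\Phi|\dv\cE|$.
\end{enumerate}
Conditions (i) and (ii) replace the restriction $Q<r_+<r_B$ of the spherical problem. Condition (iii) follows from the Einstein--Maxwell constraints on any static or maximal slice. It also admits additional matter whose energy density $\mu$ and charge density $\rho$ obey $\mu\geq\Phi|\rho|$, and hence all neutral matter of non-negative energy density.

The Brown--York energy \cite{BY}, the charge, and the entropy are
\begin{align}
E=\frac1{8\pi}\oint_\Sigma(H_0-H)\,\dd A,\qquad
Q=\frac1{4\pi}\oint_\Sigma\cE\cdot\nu\,\dd A,\qquad
S=\frac{|\Gamma|}4=\pi r_+^2. \nonumber
\end{align}
The last equation defines $r_+$. We will often use the variables
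\begin{align}
y=\frac{r_+}{r_B},\qquad z=\sqrt{1-(1-\Phi^2)y}. \label{yz}
\end{align}

The basic example is the static RN slice in a round cavity, with $Q<r_+<r_B$ and \cite{Braden}
\begin{align}
E=r_B\left[1-\sqrt{\left(1-\frac{r_+}{r_B}\right)\left(1-\frac{Q^2}{r_+r_B}\right)}\right]. \nonumber
\end{align}
For any $0<y<1$, we may choose $Q=\Phi r_+/z<r_+$. The square root then equals $(1-y)/z$, and
\begin{align}
E-\Phi Q=r_B(1-z). \label{RN}
\end{align}

\subsection{HP phase transition}

Following the reduced action method \cite{WY,Braden}, we impose only the constraints and weight a configuration by $e^{-\cG/T}$, where
\begin{align}
\cG=E+pV-TS-\Phi Q. \nonumber
\end{align}
In the zero-loop approximation, the Gibbs free energy is $G(T,p,\Phi)=\inf\cG$. We take the infimum over all $r_B$ and all configurations whose wall has the given shape.

The thermal gas is flat space. It has $\cG=pV$, with infimum zero. We will see that no configuration without a horizon has negative $\cG$. Therefore, $G=0$ up to the temperature
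\begin{align}
\THP=\inf_{S>0}\frac{E-\Phi Q+pV}{S}, \label{cri}
\end{align}
and $G<0$ above it. This is the usual criterion $G=0$, with all configurations admitted to the comparison.

\subsection{Geometric results used below}\label{sec:tools}

We rely on four known results. The intrinsic scalar curvature of a surface is denoted by $R_\Sigma$.
\begin{enumerate}
\item[(A)] If a strictly convex surface in Euclidean space moves outward with normal speed $f=H_0/R_\Sigma$, the flow exists for all $t\geq0$. The leaves $\Sigma_t$ have $H_0>0$ and $R_\Sigma>0$, and after rescaling they converge smoothly to a round sphere \cite{Ger,Urb} (see also Ref.~\cite{EMW}). With $\gamma_t$ the induced metrics, the flat exterior metric is $f^2\dd t^2+\gamma_t$.

\item[(B)] Every smooth positive function on $\Sigma_0$ extends to a smooth positive function $w$ on this exterior such that $(f/w)^2\dd t^2+\gamma_t$ has zero scalar curvature. This is Bartnik's quasi-spherical construction \cite{Bar}, in the form of Proposition 2 of Ref.~\cite{EMW}.

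\item[(C)] Given a strictly convex surface and a positive function $H$ on it, there is a scalar-flat, asymptotically flat exterior with this boundary metric and mean curvature. It is foliated by surfaces of positive mean curvature, and its ADM mass obeys $8\pi m\leq\oint(H_0-H)\,\dd A$ \cite{ST}.

\item[(D)] An asymptotically flat manifold with $R\geq0$ and compact minimal boundary satisfies $m\geq r_+/2$, where $4\pi r_+^2$ is the infimum of the areas of the surfaces enclosing the boundary \cite{Bray}. For empty boundary, this is the positive mass theorem. The metric may have finitely many disjoint corners, meaning closed surfaces across which only the induced metric and the mean curvature are required to match \cite{Miao02,Miao09,MM}.
\end{enumerate}
In Ref.~\cite{MM}, (D) is stated for one corner and an outer-minimizing boundary, but the proof in its appendix gives the form above. The metric is approximated uniformly by smooth ones with $R\geq0$, minimal boundary, and convergent mass, and the smooth inequality is applied outside their least-area enclosures. The mollification is local at each corner, and the infimum of the enclosing areas is continuous under uniform convergence.

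\section{HP phase transitions of the black holes in a convex cavity}\label{sec:HP}

We now bound the energy from below, first without and then with charge, and insert the bound into Eq.~(\ref{cri}).

\subsection{HP phase transition of the neutral black holes}\label{sec:neutral}

We claim that
\begin{align}
r_+<r_B,\qquad E\geq r_B\left(1-\sqrt{1-\frac{r_+}{r_B}}\right). \label{neutral}
\end{align}
For a round wall, this is the inequality of Ref.~\cite{Miao09}. The derivation uses only $R\geq0$, $H>0$, and the minimality of $\Gamma$. For later use, we allow interior corners, and define $r_+$ by the infimum of the enclosing areas as in (D).

First, we attach to $\Omega$ the exterior given by (A) and (B), with $w=H/H_0$ at $t=0$. This extension was used by Eichmair, Miao, and Wang \cite{EMW} to prove $E\geq0$. For any scalar-flat metric $N^2\dd t^2+\gamma_t$, the variation of the mean curvature and the Gauss equation give
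\begin{align}
\partial_t(H\,\dd A)=\left[-\Delta_tN+\frac N2\left(R_\Sigma+H^2-|k|^2\right)\right]\dd A, \nonumber
\end{align}
where $k$ and $\Delta_t$ are the second fundamental form and the Laplacian of $\Sigma_t$. For $N=f/w$, the tensor $k$ is $w$ times its Euclidean value. Hence $H=wH_0$ and $H^2-|k|^2=w^2R_\Sigma$. Since $fR_\Sigma=H_0$, we obtain
\begin{align}
\partial_t(wH_0\,\dd A)&=\left[-\Delta_t\frac fw+\frac{H_0}2\left(w+\frac1w\right)\right]\dd A, \label{weq}\\
\partial_t(H_0\,\dd A)&=(-\Delta_tf+H_0)\,\dd A, \label{flat}
\end{align}
where the second equation is the flat case $w=1$.

Next, let $\av{\cdot}$ be the average over $\Sigma_t$ with weight $H_0\,\dd A$, and put $\bar w(t)=\av w$. Integration of Eqs.~(\ref{flat}) and (\ref{weq}) yields
\begin{align}
\frac1{8\pi}\oint_{\Sigma_t}H_0\,\dd A=r_Be^t,\qquad
2\frac{\dd\bar w}{\dd t}=\av{\frac1w}-\bar w. \nonumber
\end{align}
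Consider the quantity
\begin{align}
M(t)=\frac12r_Be^t(1-\bar w^2). \nonumber
\end{align}
Its derivative is
\begin{align}
\frac{\dd M}{\dd t}=-\frac12r_Be^tD,\qquad
D=\bar w\av{\frac1w}-1=\frac1{\bar w}\av{\frac{(w-\bar w)^2}{w}}\geq0, \label{mono}
\end{align}
so $M$ never increases.

Last, we stop at a large $t$, where $\Sigma_t$ is strictly convex, and attach the exterior (C). The mean curvatures match on $\Sigma$ and on $\Sigma_t$. Everything outside $\Sigma$ is foliated by surfaces of positive mean curvature, so projection onto $\Sigma$ along their normal lines does not increase area. The extension therefore leaves $r_+$ unchanged. From (C) and (D),
\begin{align}
\frac{r_+}2\leq m\leq r_Be^t(1-\bar w)=\frac{2M(t)}{1+\bar w}. \nonumber
\end{align}
In particular, $0<\bar w\leq1$. Also $1-\bar w^2\leq2M(0)e^{-t}/r_B$, so $\bar w\to1$. Letting $t\to\infty$ and using Eq.~(\ref{mono}), we find
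\begin{align}
M(0)\geq M(t)\geq\frac{r_+}2\qquad\text{for all }t\geq0. \label{chain}
\end{align}
As $\bar w(0)=1-E/r_B$ is positive, this proves Eq.~(\ref{neutral}). Note that $M(0)=E-E^2/2r_B$ is York's expression for the Schwarzschild mass \cite{York}.

For a neutral black hole, Eq.~(\ref{neutral}) and the inequality of arithmetic and geometric means give
\begin{align}
\frac{E+pV}S\geq4\sqrt{\frac p{3\pi}}\,\frac{(1-\sqrt{1-y})^{1/2}}{y^2}\geq\frac{343}{288}\sqrt{\frac{7p}{2\pi}}, \nonumber
\end{align}
with the minimum at $y=48/49$. Thus, no neutral configuration in any convex cavity is preferred to the thermal gas below the Schwarzschild HP temperature.

\subsection{HP phase transition of the charged black holes}\label{sec:charged}

We now show that every configuration satisfies
\begin{align}
\boxed{\;E-\Phi Q\geq r_B\left[1-\sqrt{1-(1-\Phi^2)\frac{r_+}{r_B}}\right]=r_B(1-z).\;} \label{key}
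\end{align}
By Eq.~(\ref{RN}), this is sharp for all $\Phi$ and all $r_+<r_B$. The case $\Phi=0$ is Eq.~(\ref{neutral}), so let $0<\Phi<1$ and $s=\sqrt{1-\Phi^2}$.

We will construct metrics $\tilde g$ with the same wall, to which Sect.~\ref{sec:neutral} applies, and for which
\begin{align}
\tilde E\leq E-\Phi Q+o(1),\qquad\tilde r_+\geq(1-\Phi^2)r_+. \label{goal}
\end{align}
Equation (\ref{key}) then follows from Eq.~(\ref{neutral}). The construction is modeled on the Harrison transformation \cite{Har}, which relates static charged and neutral solutions by a conformal change of the spatial metric. Here, no static field equation is assumed.

\paragraph{The throat.} First, we extend $\Omega$ behind the horizon. This step is omitted if $\Gamma$ is empty. On each component of $\Gamma$, let $u>0$ be the first eigenfunction of the stability operator,
\begin{align}
-\Delta_\Gamma u+\frac12\left(R_\Gamma-R-|k|^2\right)u=\lambda u. \nonumber
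\end{align}
Moving the component into $\Omega$ with speed $u$ cannot decrease its area, by (ii), so $\lambda\geq0$. In the manner of Mantoulidis and Schoen \cite{MS}, we use $u$ as a warping factor, and attach the cylinder $\Gamma\times[-L,0]$ with
\begin{align}
g=u^2\dd\ell^2+g_\Gamma,\qquad\cE=\frac{\cE_n}u\,\partial_\ell. \nonumber
\end{align}
Here $\cE_n$ is the component of the original field along the normal of $\Gamma$ pointing into $\Omega$. In this throat, $\dv\cE=0$, and the scalar curvature is
\begin{align}
R_\Gamma-\frac{2\Delta_\Gamma u}u=R|_\Gamma+|k|^2+2\lambda\geq2\cE_n^2. \nonumber
\end{align}
Hence (iii) holds on the enlarged manifold $\Omega_L$. The cross sections are totally geodesic, so $\Gamma$ becomes a corner in the sense of (D), and the new inner boundary $\ell=-L$ is minimal. The normal component of $\cE$ is continuous across $\Gamma$.

The radius $r_+$ is unchanged. Indeed, take a surface enclosing the new boundary, and add the whole throat to the region behind it. This removes its part in the throat, and adds only pieces of $\Gamma$ covered by the projection of that part. The area does not increase, and the resulting surface has area at least $|\Gamma|$ by (ii).

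\paragraph{The conformal factor.} Next, for small $\epsilon>0$, choose a smooth non-decreasing function $\eta(\psi)$ that vanishes for $\psi\leq s$ and equals 1 for $\psi\geq s+\epsilon$. On $\Omega_L$, we solve
\begin{align}
8\Delta\psi=\eta(\psi)R\psi,\qquad\psi|_\Sigma=1,\qquad\partial_\ell\psi|_{\ell=-L}=0. \label{psi}
\end{align}
The constants $s$ and 1 are a subsolution and a supersolution, so there is a solution with $s\leq\psi\leq1$. The metric is Lipschitz and piecewise smooth in Gaussian coordinates about $\Gamma$. By elliptic regularity, $\psi$ is $C^1$ and smooth up to $\Gamma$ from each side. Since $\Delta(\psi-s)$ is a bounded non-negative multiple of $\psi-s$, the strong maximum principle and the Hopf lemma give $\psi>s$ everywhere.

Put $\tilde g=\psi^4g$. Its scalar curvature is $\psi^{-4}(1-\eta)R\geq0$. The inner boundary is still minimal, and the mean curvatures still match at $\Gamma$ because $\psi$ is $C^1$. The wall keeps its metric, and has $\tilde H=H+4\partial_\nu\psi>0$. Thus, Sect.~\ref{sec:neutral} applies. All areas are multiplied by at least $s^4$, which proves the second inequality in Eq.~(\ref{goal}). The energy is
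\begin{align}
\tilde E=E-\frac F{2\pi},\qquad
F=\oint_\Sigma\partial_\nu\psi\,\dd A=\frac18\int_{\Omega_L}\eta R\psi. \label{F}
\end{align}
As $\tilde E\geq0$, we have $F\leq2\pi E$ for all $L$ and $\epsilon$.

\paragraph{The flux.} Last, we bound $F$ from below by the charge. Define
\begin{align}
\chi=\sqrt{\psi^2-s^2},\qquad B(\psi)=\int_s^\psi\eta(v)\,v\,\dd v. \nonumber
\end{align}
On the wall, $\chi=\Phi$. Since $\psi\leq1$ and $\eta$ is non-decreasing,
\begin{align}
0<\chi\leq\Phi\psi,\qquad0\leq B\leq\frac12\eta\chi^2\leq\frac12\Phi\eta\chi\psi. \label{B}
\end{align}
We multiply Eq.~(\ref{psi}) by $\chi$ and integrate by parts. Using $\eta\leq1$, (iii), and Eq.~(\ref{B}), we get
\begin{align}
\Phi F&=\int_{\Omega_L}\left(\frac\psi\chi|\nabla\psi|^2+\frac18\eta\chi\psi R\right)\nonumber\\
&\geq\int_{\Omega_L}\eta\left(\frac\psi\chi|\nabla\psi|^2+\frac14\chi\psi|\cE|^2+\frac12\Phi\chi\psi|\dv\cE|\right)\nonumber\\
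&\geq\int_{\Omega_L}\big(\eta\psi|\nabla\psi||\cE|+B|\dv\cE|\big)\geq\int_{\Omega_L}|\dv(B\cE)|. \label{flux}
\end{align}
Let $\zeta=1$ on $\Omega$ and $\zeta=1+\ell/L$ in the throat. The divergence theorem for $\zeta B\cE$ gives
\begin{align}
4\pi QB(1)\leq\int_{\Omega_L}|\dv(B\cE)|+\int_{\Omega_L}B|\cE||\nabla\zeta|. \nonumber
\end{align}
By Eq.~(\ref{B}) and (iii), $B^2|\cE|^2\leq\eta\psi|\cE|^2/4\leq\eta R\psi/8$, whose integral is $F$. Moreover, $\int|\nabla\zeta|^2=C/L$, with $C=\oint_\Gamma u^{-1}\dd A$. The Cauchy--Schwarz inequality now yields
\begin{align}
\Phi F\geq4\pi QB(1)-\sqrt{\frac{2\pi EC}L}. \nonumber
\end{align}
Let $L\to\infty$ and $\epsilon\to0$, so that $B(1)\to\Phi^2/2$. Then $F\geq2\pi\Phi Q-o(1)$. With Eq.~(\ref{F}), this proves Eq.~(\ref{goal}), and hence Eq.~(\ref{key}).

\paragraph{The HP temperature.} For $r_+=0$, Eq.~(\ref{key}) gives $\cG\geq pV$, as announced before Eq.~(\ref{cri}). For $0<r_+<r_B$, we have $\Phi<z<1$ and
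\begin{align}
\frac{E-\Phi Q+pV}S\geq\frac4{y^2}\sqrt{\frac{p\,(E-\Phi Q)}{3\pi r_B}}
\geq4\sqrt{\frac p{3\pi}}\,\frac{(1-\Phi^2)^2}{(1-z)^{3/2}(1+z)^2}\equiv\Theta(z). \label{Theta}
\end{align}
The function $\Theta$ decreases for $z<1/7$, increases for $z>1/7$, and diverges as $z\to1$. Its infimum on $(\Phi,1)$ is therefore
\begin{align}
\Theta(z_*)=T_*(p,\Phi),\qquad z_*=\max\left(\Phi,\frac17\right). \nonumber
\end{align}
This proves the inequality in Eq.~(\ref{main}). For a round wall, the RN slices (\ref{RN}) with $4\pi pr_B^2=3(1-z)$ saturate both steps of Eq.~(\ref{Theta}) for every $z\in(\Phi,1)$. Hence $\THP=T_*$ in the round cavity.

\subsection{Phase structure in the round cavity}\label{sec:round}

For a round wall, Eqs.~(\ref{RN}) and (\ref{key}) reduce the full minimization to two variables at every temperature,
\begin{align}
G=\min_{r_B\geq0,\ 0\leq y\leq1}\left[r_B(1-z)+\frac{4\pi}3pr_B^3-\pi Ty^2r_B^2\right]. \label{Gmin}
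\end{align}
The edge $y=1$ is included as a limit of configurations. For $\Phi>0$, it has $E=Q=r_+=r_B$, and we call it the \emph{filled state}. It is the extremal point known from the spherical analysis at fixed $r_B$ \cite{FL}. For $T>\THP$, the minimum is negative, so it has $r_B>0$ and $y>0$.

First, suppose that the minimum has $y<1$. Stationarity in $r_B$ and $y$ gives
\begin{align}
r_B=\frac{1-z}{\sqrt{8\pi pz}},\qquad
T=\frac{(1-\Phi^2)^2}{(1-z)^2(1+z)}\sqrt{\frac p{2\pi z}},\qquad
G=-r_B\frac{(1-z)(1-7z)}{12z}. \label{LBH}
\end{align}
These are the RN solutions of Ref.~\cite{ZLL}. A negative $G$ requires $\Phi<z<1/7$, and $T$ decreases with $z$ on this interval. Such a point therefore exists exactly when $\Phi<1/7$ and
\begin{align}
\THP<T<T_1=(1+\Phi)\sqrt{\frac p{2\pi\Phi}}, \nonumber
\end{align}
and it is then unique. The temperature $T_1$ is that of the terminal point in Ref.~\cite{ZLL}.

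Next, suppose that the minimum has $y=1$. The derivative in $r_B$ vanishes and the derivative in $y$ is non-positive, so $\Phi>0$ and
\begin{align}
T=\frac{1-\Phi}{2\pi r_B}+2pr_B,\qquad4\pi Tr_B\Phi\geq1-\Phi^2. \label{edge}
\end{align}
Together, these imply $4\pi pr_B^2\geq(1-\Phi)^2/2\Phi$. If $\Phi<1/7$, the first expression in Eq.~(\ref{edge}) increases with $r_B$ on this range and equals $T_1$ at its lower end. Hence $T\geq T_1$, and the two cases never overlap. The minimum in $r_B$ is at the larger root of the first equation,
\begin{align}
r_B=\frac{T+\sqrt{T^2-4p(1-\Phi)/\pi}}{4p},\qquad
G=\frac{r_B}3\big[2(1-\Phi)-\pi Tr_B\big]. \label{filled}
\end{align}

The global phase diagram is thus as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & thermal gas & large black hole (\ref{LBH}) & filled state (\ref{filled})\\ \hline
$\Phi=0$ & $T<T_*$ & $T>T_*$ & never\\
$0<\Phi<1/7$ & $T<T_*$ & $T_*<T<T_1$ & $T\geq T_1$\\
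$1/7\leq\Phi<1$ & $T<T_*$ & never & $T>T_*$
\end{tabular}
\end{center}
At $T_1$, the quantities $r_B$, $S$, and $Q$ are continuous, and the $G$--$T$ curve continues past the terminal point. The three phases meet at $\Phi=1/7$ and $T=\sqrt{32p/7\pi}$.

The filled state is a minimum on the edge of the configuration space, and in general it is not a stationary point of the action. The finding of Ref.~\cite{ZLL} that no stationary RN solution with $r_+<r_B$ reaches $G=0$ for $\Phi>1/7$ therefore stands. Nevertheless, the thermal gas is not globally stable there above $T_*$, because smooth configurations near the edge have $\cG<0$.

For $\Phi>1$, small and nearly extremal RN slices have $\cG<0$ even at $T=0$. The range of the transition is thus $\Phi<1$, as in the AdS space, where $\THP^{\rm AdS}=\sqrt{8(1-\Phi^2)p/3\pi}$ \cite{ZLL}. On the second branch of Eq.~(\ref{main}),
\begin{align}
\frac{\THP}{\THP^{\rm AdS}}=\sqrt{\frac2{1+\Phi}}, \nonumber
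\end{align}
so the two coexistence lines agree asymptotically as $\Phi\to1$.

\subsection{Dependence on the shape of the cavity}\label{sec:shape}

First, we show that the transition occurs for every shape. Write the area of the wall as $4\pi\alpha^2r_B^2$, where $\alpha\leq1$ by the Minkowski inequality. With $\gamma$ the metric of the wall, consider
\begin{align}
g=\dd x^2+[1-\delta(1-x^2)]^2\gamma,\qquad0\leq x\leq1,\qquad\cE=0. \nonumber
\end{align}
The surface $x=0$ is minimal, the other level surfaces have positive mean curvature, and $R\to R_\Sigma>0$ as $\delta\to0^+$. For small $\delta$, this is a configuration, with $E\to r_B$ and $y\to\alpha$. Optimizing $r_B$ gives an upper bound on $\THP$. On the other hand, (ii) implies $y\leq\alpha$ for all configurations, which restricts $z$ in Eq.~(\ref{Theta}). Altogether,
\begin{align}
\Theta\left(\max\left\{\frac17,\sqrt{1-(1-\Phi^2)\alpha}\right\}\right)\leq\THP\leq\frac4{\alpha^2}\sqrt{\frac p{3\pi}}. \label{twosided}
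\end{align}

The transition is always of first order. If $\cG<0$ at a temperature $T'$, Eq.~(\ref{key}) gives $\pi T'r_+^2>(1-\Phi^2)r_+/2$, so $S>(1-\Phi^2)^2/4\pi T'^2$. Using such configurations at a higher temperature $T$ and letting $T'$ decrease to $\THP$, we find
\begin{align}
G(T)\leq-\frac{(1-\Phi^2)^2}{4\pi\THP^2}(T-\THP). \nonumber
\end{align}
The concave function $G(T)$ therefore has a kink at $\THP$.

Next, we prove that $\THP=T_*$ only for a round wall. The infimum in Eq.~(\ref{cri}) need not be attained, so we take a sequence of configurations along which the ratio tends to $T_*$. By Eq.~(\ref{Theta}), $z\to z_*$ and $(E-\Phi Q)/r_B\to1-z_*$. We rescale each member to $r_B=1$ and, if $\Phi>0$, apply the deformation of Sect.~\ref{sec:charged}. From Eq.~(\ref{goal}),
\begin{align}
\tilde E\leq1-z_*+o(1),\qquad\tilde r_+\geq1-z_*^2-o(1). \nonumber
\end{align}
Now attach the exteriors of Sect.~\ref{sec:neutral}. The Euclidean flow is the same for all members, and only $w$ changes. Equations (\ref{chain}) and (\ref{mono}) force $M(t)\to(1-z_*^2)/2$ uniformly and $\int_0^\infty e^tD\,\dd t\to0$. In particular, $\bar w$ converges uniformly to
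\begin{align}
w_*(t)=\sqrt{1-(1-z_*^2)e^{-t}},\qquad0<z_*\leq w_*<1. \nonumber
\end{align}
The Cauchy--Schwarz inequality and the definition of $D$ give
\begin{align}
\av{|w-\bar w|}\leq\bar w\sqrt D,\qquad
\av{\left|\frac1w-\frac1{\bar w}\right|}\leq\frac{\sqrt{D(1+D)}}{\bar w}. \nonumber
\end{align}
Hence $w\to w_*$ and $1/w\to1/w_*$ in $L^1(\Sigma\times[0,1])$. Equation (\ref{weq}) is linear in the pair $(w,1/w)$, so it passes to the limit in the sense of distributions, and $w_*$ solves it. Using Eq.~(\ref{flat}) and $2\,\dd w_*/\dd t=1/w_*-w_*$, we are left with
\begin{align}
\left(\frac1{w_*}-w_*\right)\Delta_tf=0. \nonumber
\end{align}
Thus $f$ is constant on each leaf with $0<t<1$, and by continuity on the wall.

Last, let $H_1$ and $H_2$ be the normalized first and second symmetric functions of the Euclidean principal curvatures of the wall, and let $h$ be its support function. We have shown that $H_2=cH_1$ for a constant $c>0$. The Minkowski formulas $\oint H_1h\,\dd A=|\Sigma|$ and $\oint H_2h\,\dd A=\oint H_1\,\dd A$ imply $\oint H_1\,\dd A=c|\Sigma|$. But $H_1^2\geq H_2$ gives $H_1\geq c$ pointwise. Therefore $H_1^2=H_2$, every point is umbilic, and the wall is round. This completes the proof of Eq.~(\ref{main}) and its equality case.

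The comparison between shapes uses the volume (\ref{rB}). If $V$ is multiplied by a shape-dependent constant $\sigma$, as for the enclosed Euclidean volume, $p$ is replaced by $\sigma p$ in all the bounds. There is also a version that involves no volume. In York's ensemble, the wall is fixed and $\THP=\inf(E-\Phi Q)/S$. Equation (\ref{key}) bounds this ratio by $(1-\Phi^2)^2/[\pi r_B(1-z)(1+z)^2]$, which is least at $z=\max(\Phi,1/3)$. Hence
\begin{align}
\pi r_B\THP\geq
\begin{cases}
\frac{27}{32}(1-\Phi^2)^2, & 0\leq\Phi\leq\frac13,\\[1mm]
1-\Phi, & \frac13\leq\Phi<1.
\end{cases} \label{fixed}
\end{align}
By the same argument, equality holds exactly for the round wall.

\subsection{HP phase transition in higher dimensions}\label{sec:d}

Let the spacetime dimension be $4\leq d\leq8$, and let the wall be isometric to a strictly convex hypersurface in $\mathbb R^{d-1}$. We keep (i)--(iii) and the definitions of $E$ and $Q$. With $\omega$ the area of the unit $(d-2)$-sphere, we set
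\begin{align}
E_0=\frac1{8\pi}\oint_\Sigma H_0\,\dd A=\frac{(d-2)\omega r_B^{d-3}}{8\pi},\qquad
V=\frac{\omega r_B^{d-1}}{d-1},\qquad S=\frac{|\Gamma|}4=\frac{\omega r_+^{d-2}}4, \nonumber
\end{align}
and
\begin{align}
a=\frac{4(d-2)}{d-3},\qquad\varphi=\sqrt{\frac8a}\,\Phi<1,\qquad
y=\left(\frac{r_+}{r_B}\right)^{d-3},\qquad z=\sqrt{1-(1-\varphi^2)y}. \nonumber
\end{align}
The results (A)--(D) remain valid, and (D) reads $m\geq E_0y/2$ \cite{BL,MM}.

First, Eqs.~(\ref{weq}) and (\ref{flat}) do not involve $d$. Therefore, Sect.~\ref{sec:neutral} goes through with $M=E_0e^t(1-\bar w^2)/2$, and gives $y<1$ and $E\geq E_0(1-\sqrt{1-y})$.

Next, the throat is unchanged. We put $s=\sqrt{1-\varphi^2}$, solve $a\Delta\psi=\eta R\psi$, and take $\tilde g=\psi^{4/(d-3)}g$. Then $\tilde y\geq s^2y$ and $\tilde E=E-aF/16\pi$. Equation (\ref{B}) holds with $\varphi$ in place of $\Phi$, and Eq.~(\ref{flux}) becomes
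\begin{align}
\varphi F\geq\int_{\Omega_L}\eta\left(\frac\psi\chi|\nabla\psi|^2+\frac2a\chi\psi|\cE|^2+\frac{4\Phi}a\chi\psi|\dv\cE|\right)
\geq\sqrt{\frac8a}\int_{\Omega_L}|\dv(B\cE)|. \nonumber
\end{align}
As before, the last integral is at least $2\pi\varphi^2Q-o(1)$. Hence $aF/16\pi\geq\Phi Q-o(1)$, and
\begin{align}
E-\Phi Q\geq E_0(1-z). \label{keyd}
\end{align}
The $d$-dimensional RN slice has $E=E_0[1-\sqrt{(1-y)(1-q^2/y)}]$, where $q=\sqrt{a/8}\,Q/E_0$ \cite{SuLi}. It saturates Eq.~(\ref{keyd}) at $q=\varphi y/z$.

Last, minimizing over $r_B$ and $z$ as in Eq.~(\ref{Theta}), we obtain
\begin{align}
\THP\geq\sqrt{\frac{8(d-2)(1-z_*)p}{(d-1)\pi}}\left(\frac{1-\varphi^2}{1-z_*^2}\right)^{\frac{d-2}{d-3}},\qquad
z_*=\max\left(\varphi,\frac{d-3}{3d-5}\right). \label{Td}
\end{align}
The argument of Sect.~\ref{sec:shape}, with the normalization $E_0=1$, shows that equality holds exactly for the round wall. For $\varphi<(d-3)/(3d-5)$, the right-hand side is the spherical HP temperature of Ref.~\cite{SuLi}, and this range is the bound on the potential found there. Equation (\ref{Td}) covers all $\varphi<1$.

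The restriction $d\leq8$ enters only through (D), whose smooth case is extended to all dimensions in a recent preprint \cite{BZ}.

\section{Conclusion}\label{sec:con}

We have studied the HP phase transition in a cavity with no symmetry imposed on the wall or the interior. The results are the following. (1) Every configuration obeys the sharp energy bound (\ref{key}). (2) A first-order HP phase transition occurs in every convex cavity, for all $p>0$ and $0\leq\Phi<1$, at a temperature within the bounds (\ref{twosided}). (3) The round cavity is the unique shape with the lowest $\THP$, both at fixed pressure and at fixed mean radius. (4) In the round cavity, no distorted, multiple, or hairy black hole satisfying (i)--(iii) lowers the Gibbs free energy below its spherical value. (5) The coexistence line continues beyond $\Phi=1/7$, which is the point where the thermal gas, the large black hole, and the filled state meet. (6) The energy bound and the minimizing property of the round wall hold for $4\leq d\leq8$.

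These statements concern the reduced action on the constraint surface, in the zero-loop approximation. For a non-round wall, we have bounded $\THP$ on both sides, but have neither computed it nor shown that a smooth static solution attains the infimum. Those two questions remain open, as does the ensemble with a rotating wall.

\end{document}
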